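\documentclass[12pt,leqno,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The non-commutative Hardy inequality\\ follows from the classical one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Hansen's Hardy inequality for positive semi-definite operators, with the sharp constant and for all $1<p\le 2$. The functional $\ip{a^p\xi}{\xi}^{1/p}$ satisfies the triangle inequality, and the operator inequality is the classical inequality applied to its values. The versions for sequences and for traces follow in the same way.
\end{abstract}

\section{Introduction}

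Let $p>1$, and write $q=p/(p-1)$ throughout. For non-negative functions and sequences, Hardy's inequalities \cite[Theorems 327 and 326]{HLP} read
\begin{align}
\int_0^\infty\left(\frac1x\int_0^x u(t)\,dt\right)^p dx&\le q^p\int_0^\infty u(x)^p\,dx,\label{hardy}\\
\sum_{n=1}^\infty\left(\frac1n\sum_{k=1}^n u_k\right)^p&\le q^p\sum_{n=1}^\infty u_n^p.\label{discrete}
\end{align}
The first has a well-known one-line proof, usually credited to Ingham, cf.\ \cite{KMP}. The mean of $u$ over $(0,x)$ is $\int_0^1u(sx)\,ds$, and Minkowski's inequality gives
\[
\left\|\int_0^1u(s\,\cdot)\,ds\right\|_{L^p}\le\int_0^1 s^{-1/p}\,\|u\|_{L^p}\,ds=q\,\|u\|_{L^p}.
\]

The main theorem of Hansen's paper \cite[Theorem 2.3]{Hansen} says that for $1<p\le2$ inequality (\ref{hardy}) holds in the operator order when the values of the function are positive semi-definite operators. Hansen saw that the relevant property is the operator convexity of $t^p$, in the form of Jensen's inequality
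\begin{equation}\label{jensen}
\left(\int g\,d\mu\right)^p\le\int g^p\,d\mu,\qquad 1<p\le 2.
\end{equation}
Here $\mu$ is a probability measure, the values of $g$ are positive semi-definite operators, and both integrals are assumed to exist. From (\ref{jensen}) and an interchange of integrals he derives an auxiliary operator inequality for the measure $dx/x$, which he converts into Hardy's by a power substitution and two changes of variables. Extensions to other kernels and weights are found in \cite{HKPP,CGLMMP}.

We also start from (\ref{jensen}), but we need neither the auxiliary inequality nor its conversion. It is enough to insert the right scalar function in (\ref{hardy}). The obvious candidate $u(t)=\ip{f(t)\xi}{\xi}$, considered by Kian and Rostamian Delavar \cite{KD}, only gives a weaker statement with the $p$th power outside the inner product. We take
\[
u(t)=\ip{f(t)^p\xi}{\xi}^{1/p}.
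\]
All that has to be checked is a triangle inequality. The whole argument consists of Lemma~\ref{triangle} and one chain of inequalities in Theorem~\ref{main}.

The lemma is proved by the familiar normalization that derives Minkowski's inequality from the convexity of the unit ball. Carlen and Lieb use this principle for trace functions in the remark following \cite[Theorem 1.1]{CL}, and for finite sums of matrices the lemma is an elementary rank one case of their theorem, on which we do not rely. For traces, the reduction to scalars by means of the Schatten norm appears in \cite[Section 4]{CGLMMP}. Our contribution is the observation that the inequality in the operator order also reduces to scalars.

\section{Reduction to scalars}

Let $H\ne\{0\}$ be a complex Hilbert space, not necessarily separable. Operator integrals and sums are taken in the weak sense. We call a weakly measurable map $f\colon(0,\infty)\to B(H)_+$ \emph{$p$-integrable} if $T=\int_0^\infty f(t)^p\,dt$ exists as a bounded operator, and we then set
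\[
F(x)=\frac1x\int_0^x f(t)\,dt,\qquad x>0.
\]
This function is well defined and norm continuous. Indeed, the spectral theorem gives $\ip{a\xi}{\xi}^p\le\ip{a^p\xi}{\xi}$ for $a\ge0$ and unit vectors $\xi$, so H\"older's inequality yields $\|\int_x^y f(t)\,dt\|\le(y-x)^{1/q}\|T\|^{1/p}$ for $0\le x<y$.

\begin{lemma}\label{triangle}
Suppose that $1<p\le2$ and that $f$ is $p$-integrable. Fix $\xi\in H$ and put $N(a)=\ip{a^p\xi}{\xi}^{1/p}$ for $a\in B(H)_+$. Then
\[
N\left(\int_0^x f(t)\,dt\right)\le\int_0^x N(f(t))\,dt,\qquad x>0.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon>0$, and set $u(t)=N(f(t))+\varepsilon$ and $m=\int_0^x u(t)\,dt<\infty$. Since $N(ca)=cN(a)$ for $c\ge0$, we have $N(f/u)\le1$. Jensen's inequality (\ref{jensen}) for the probability measure $d\mu=u\,dt/m$ on $(0,x)$ therefore gives
\[
N\left(\frac1m\int_0^x f\,dt\right)^p=N\left(\int\frac fu\,d\mu\right)^p\le\int N\left(\frac fu\right)^p d\mu\le1.
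\]
Thus $N(\int_0^x f\,dt)\le m$, and we let $\varepsilon\to0$.
\end{proof}

\begin{theorem}[Hansen]\label{main}
For $1<p\le2$, every $p$-integrable map $f$ satisfies the operator inequality
\[
\int_0^\infty\left(\frac1x\int_0^x f(t)\,dt\right)^p dx\le\left(\frac p{p-1}\right)^p\int_0^\infty f(x)^p\,dx,
\]
and no smaller constant has this property.
\end{theorem}

\begin{proof}
For any $\xi\in H$, Lemma~\ref{triangle} and (\ref{hardy}) give
\[
\int_0^\infty N(F(x))^p\,dx\le\int_0^\infty\left(\frac1x\int_0^x N(f(t))\,dt\right)^p dx\le q^p\int_0^\infty N(f(x))^p\,dx.
\]
Since $N(a)^p=\ip{a^p\xi}{\xi}$, this says that $\int_0^\infty F(x)^p\,dx$ exists and is at most $q^pT$.

For sharpness, let $P$ be a rank one projection and $0<\alpha<1/p$. Take $f(x)=x^{-\alpha}P$ on $(0,1)$ and $f=0$ elsewhere. Then $F=f/(1-\alpha)$ on $(0,1)$, so any admissible constant is at least $(1-\alpha)^{-p}$. This tends to $q^p$ as $\alpha\to1/p$.
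\end{proof}

This completes the proof of the main theorem. Under the trace, the role of $N$ is played by the Schatten norm $(\Tr a^p)^{1/p}$, whose triangle inequality needs no upper bound on $p$. We give the details in a form that covers non-separable spaces.

\begin{theorem}[Hansen]\label{trace}
For $p>1$, every $p$-integrable map $f$ with $\Tr T<\infty$ satisfies
\[
\Tr\int_0^\infty F(x)^p\,dx\le q^p\,\Tr\int_0^\infty f(x)^p\,dx,
\]
and no smaller constant has this property.
\end{theorem}

\begin{proof}
The space $H_0=(\ker T)^\perp$ has an at most countable orthonormal basis $(e_i)$. Put $u(t)=(\sum_i\ip{f(t)^pe_i}{e_i})^{1/p}$, so that $\int_0^\infty u^p\,dt=\Tr T$. If $\xi\in\ker T$, then $f(t)\xi=0$ almost everywhere and hence $F(x)\xi=0$. For a finite orthonormal system $(\eta_j)$ in $H_0$, the triangle inequality in $\ell^p$ gives
\[
\Bigl(\sum_j\ip{F(x)\eta_j}{\eta_j}^p\Bigr)^{1/p}\le\frac1x\int_0^x\Bigl(\sum_j\ip{f(t)\eta_j}{\eta_j}^p\Bigr)^{1/p}dt\le\frac1x\int_0^x u(t)\,dt.
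\]
The spectral subspaces of $F(x)$ for $[\delta,\infty)$, $\delta>0$, are therefore finite-dimensional. Choosing the $\eta_j$ among the eigenvectors, we get
\[
\Bigl(\sum_i\ip{F(x)^pe_i}{e_i}\Bigr)^{1/p}=\bigl(\Tr F(x)^p\bigr)^{1/p}\le\frac1x\int_0^x u(t)\,dt.
\]
Now apply (\ref{hardy}). The example in the preceding proof shows sharpness.
\end{proof}

Since the reduction is pointwise, it applies equally well to sequences.

\begin{corollary}\label{sequences}
Let $a_1,a_2,\dots\in B(H)_+$ be such that $\sum_n a_n^p$ is a bounded operator, and put $b_n=(a_1+\dots+a_n)/n$. Then
\begin{align*}
\sum_{n=1}^\infty b_n^p&\le q^p\sum_{n=1}^\infty a_n^p&&\text{if }1<p\le2,\\
\Tr\sum_{n=1}^\infty b_n^p&\le q^p\,\Tr\sum_{n=1}^\infty a_n^p&&\text{if $p>1$ and the right side is finite.}
\end{align*}
In neither case can the constant be lowered.
\end{corollary}

\begin{proof}
Lemma~\ref{triangle}, with $x=n$ and $f=a_k$ on $(k-1,k]$, gives
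\[
N(b_n)\le\frac1n\sum_{k=1}^nN(a_k).
\]
Now apply (\ref{discrete}) to $u_k=N(a_k)$. For the trace, replace $N$ by the Schatten norm. For sharpness, take $a_n=n^{-1/p}P$ with $P$ a rank one projection. Then $n^{1/p}b_n\to qP$ while $\sum_n 1/n$ diverges, so the truncations of this sequence exclude every constant below $q^p$.
\end{proof}

In \cite{Hansen} these two inequalities are deduced by specializing the integral inequalities to step functions. That passage needs a further argument, because the sum on the left may exceed the corresponding integral. For $p=2$ and the sequence $(0,1,0,0,\dots)$ they equal $\pi^2/6-1\approx0.645$ and $2-2\log2\approx0.614$, respectively. For numbers one first rearranges the sequence decreasingly, which is in general impossible for operators. The proof above avoids this step.

\subsection{A remainder term}

Corollary~\ref{sequences} can also be obtained without quoting (\ref{discrete}). We telescope the quantity $nb_n^p$, as Elliott \cite{Elliott} did for numbers, but use the convexity of $t^p$ between two operators in place of his estimates of products.

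\begin{theorem}
Let $a_1,\dots,a_M\in B(H)_+$ and define $b_n$ as above. For $1<p\le2$ we have
\[
\sum_{n=1}^M b_n^p+qMb_M^p\le q^p\sum_{n=1}^M a_n^p.
\]
Under the trace the same holds for all $p>1$, provided each $a_n^p$ is trace class.
\end{theorem}

\begin{proof}
Put $b_0=0$, fix $n$, and let $m=q(n-1)+1$. The operator $(qn/m)b_n$ is the convex combination of $b_{n-1}$ and $qa_n$ with weights $q(n-1)/m$ and $1/m$. Hence
\[
q(n-1)b_{n-1}^p+q^pa_n^p\ge m\left(\frac{qn}m\right)^pb_n^p\ge(qn+1)\,b_n^p,
\]
where the last step uses $t^p\ge1+p(t-1)$ and $p(qn-m)=q$. Sum over $n=1,\dots,M$. The tracial statement follows likewise from the convexity of $a\mapsto\Tr a^p$.
\end{proof}

\section{Jensen's inequality for weak integrals}

Inequality (\ref{jensen}) is standard and is used without proof in \cite{Hansen}. For completeness we verify it for weak integrals on an arbitrary Hilbert space. The argument is the usual one through the integral representation of $t^p$, cf.\ \cite[Chapter V]{Bhatia}, and no novelty is claimed for it.

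\begin{proof}[Proof of (\ref{jensen})]
Put $b=\int g\,d\mu$ and fix $\xi\in H$. For $p=2$, integrate the inequality $\|g(t)\xi\|^2\ge2\re\ip{g(t)\xi}{b\xi}-\|b\xi\|^2$.

For $1<p<2$, scaling and the spectral theorem give a constant $c_p>0$ with
\[
a^p=c_p\int_0^\infty a^2(a+\lambda)^{-1}\lambda^{p-2}\,d\lambda,\qquad a\in B(H)_+.
\]
Let $\eta_\lambda=b(b+\lambda)^{-1}\xi$. Expanding $\|(a+\lambda)^{-1/2}a\xi-(a+\lambda)^{1/2}\eta_\lambda\|^2\ge0$, we find
\[
\ip{a^p\xi}{\xi}\ge c_p\int_0^\infty\bigl[2\re\ip{a\xi}{\eta_\lambda}-\ip{(a+\lambda)\eta_\lambda}{\eta_\lambda}\bigr]\lambda^{p-2}\,d\lambda,
\]
with equality for $a=b$. The bracket is affine in $a$, so setting $a=g(t)$ and integrating yields $\int\ip{g(t)^p\xi}{\xi}\,d\mu\ge\ip{b^p\xi}{\xi}$.

To justify the interchange of integrals, note that the bracket is measurable in $t$ and continuous in $\lambda$. Moreover $\int|\ip{g(t)\zeta}{\eta}|\,d\mu\le\|b\|\,\|\zeta\|\,\|\eta\|$ for all $\zeta,\eta\in H$ by the Cauchy--Schwarz inequality, and $(1+\lambda)\|\eta_\lambda\|$ is bounded. The $L^1(\mu)$-norm of the bracket is thus at most a constant times $(1+\lambda)^{-1}$, which is integrable against $\lambda^{p-2}\,d\lambda$.
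\end{proof}

\end{document}
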